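\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\ord}{ord}
\title[Reversed Dickson Permutation Polynomials]{Planar Monomials, the Order of $3$, and Reversed Dickson Permutation Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
For a prime $p\geqslant5$ and $1\leqslant n\leqslant p^2-1$,
Hou, Mullen, Sellers, and Yucas conjectured that the reversed Dickson
polynomial $D_n(1,X)$ permutes $\F_p$ only for $n$ in an explicit list
of at most seven values. We prove this for every $p$ and every even $n$,
by showing that $X^n$ must be planar. We also determine the even
exponents over $\F_{p^2}$. For odd $n$, the product of the values and
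character sums on a conic give the full conjecture whenever $3$ has
order at least $2p^{5/6}$ modulo $p$. Under the generalized Riemann
hypothesis these primes have density one. The case in which $n$ is odd
and $3$ has small order remains open.
\end{abstract}
\maketitle

\section{Introduction}
Fix a prime $p\geqslant5$ and a power $q$ of $p$. For $n\geqslant1$,
the \emph{reversed Dickson polynomial} $f_n(X):=D_n(1,X)\in\mathbb Z[X]$
is determined by
\[
 f_n\bigl(Y(1-Y)\bigr)=Y^n+(1-Y)^n.
\]
The function that it induces on $\F_q$ depends only on $n$ modulo
$q^2-1$. Define
\begin{align*}
 \mathcal N_q&:=\{1\leqslant n\leqslant q^2-1:
       f_n\text{ permutes }\F_q\},\\
 \mathcal K_p&:=\{2,2p,3,3p\}\cup\{p+1\text{ if }4\mid p-1\}
       \cup\{p+2,\,2p+1\text{ if }3\mid p-1\}.
\end{align*}
Hou, Mullen, Sellers, and Yucas~\cite{HMSY} proved that
$\mathcal K_p\subseteq\mathcal N_p$ and conjectured that
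\begin{equation}\label{eq:conj}
 \mathcal N_p=\mathcal K_p.
\end{equation}
We settle the even exponents for all primes, and all exponents for the
primes modulo which $3$ has large order.

A polynomial $F$ is \emph{planar} over $\F_q$ if $F(X+c)-F(X)$ permutes
$\F_q$ for every $c\in\F_q^\times$. Write $\ord_p(3)$ for the order of
$3$ in $\F_p^\times$, and put
\[
 i_p:=\bigl[\F_p^\times:\langle-1,3\rangle\bigr].
\]

\begin{theorem}[Even exponents]\label{thm:even}
If $n\in\mathcal N_q$ is even, then $X^n$ is planar over $\F_q$.
For $q=p$ and for $q=p^2$, the even elements of $\mathcal N_q$ are
exactly the residues modulo $q^2-1$ of the integers $2p^j$ and, when
$q\equiv1\pmod4$, of the integers $(q+1)p^j$, where $j\geqslant0$.
\end{theorem}

\begin{theorem}[Prime fields]\label{thm:prime}
Suppose $n\in\mathcal N_p\setminus\mathcal K_p$. Then $n$ is odd, and
$t:=(p-1)/\gcd(n-3,p-1)$ satisfies
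\[
 t>1,\qquad t\mid i_p,\qquad 36t^6>p.
\]
Consequently \eqref{eq:conj} holds if $i_p=1$ or $36i_p^6\leqslant p$.
In particular, it holds if $\ord_p(3)\geqslant2p^{5/6}$.
\end{theorem}

\begin{corollary}[Primes satisfying the conjecture]\label{cor:density}
Let $\mathcal S$ be the set of primes $p\geqslant5$ for which
\eqref{eq:conj} holds.
\begin{enumerate}
\item If $3$ or $-3$ is a primitive root modulo $p$, or if $(p-1)/2$ is
prime, then $p\in\mathcal S$.
\item If the Riemann hypothesis holds for the Dedekind zeta functions of
the fields $\mathbb Q(e^{2\pi i/k},3^{1/k})$, $k\geqslant1$, then
$\mathcal S$ has density one in the primes.
\item The Poisson--Dirichlet law for the prime factors of $p-1$, the main
theorem of the preprint~\cite{PD}, implies that $\mathcal S$ has lower
density at least $\log(6/5)>0.18$ in the primes.
\end{enumerate}
\end{corollary}

Both theorems are unconditional and use no machine computation.
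They fall short of \eqref{eq:conj} for every prime: odd exponents are
not classified when $i_p>1$ and $36i_p^6>p$.

The conjecture had been checked by computer for $p\leqslant401$, as part
of a search over all $q\leqslant401$ reported in~\cite{Hou11}.
Fang, Fernando, and Wu~\cite{FFW} gave proofs for $p=5$ and $p=7$.
Hou~\cite{Hou11} asks more generally whether the known families exhaust
$\mathcal N_q$ for every $q$. Theorem~\ref{thm:even} answers this
affirmatively for even $n$ when $q\in\{p,p^2\}$.
Hou and Ly~\cite{HL} found arithmetic restrictions on
$n\in\mathcal N_q$ and evaluated $\sum_xf_n(x)^k$ for $k=1,2$, and
Hou~\cite{Hou11} treated $k=3$. The conditions in
Section~\ref{sec:obstructions} are of this kind and overlap with theirs.
We prove them in the form needed here and claim no novelty for them.
Multiplying the nonzero values of a permutation is a classical device;
Cohen~\cite{Cohen} used it for Dickson polynomials of the second kind.
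Tang and Fan~\cite{TF} combine it, for binomials, with inverse power sums
evaluated by partial fractions.

Two further steps turn these conditions into a classification.
The paper~\cite{HMSY} relates $\mathcal N_q$ to almost perfect nonlinear
power maps. For even $n$ we obtain the stronger property of planarity
(Proposition~\ref{prop:planar}), and planar monomials are known over
$\F_p$ and $\F_{p^2}$. For odd $n$, the product of the values gives
$3^{n-3}=1$, so $y\mapsto y^{n-3}$ takes few values when $3$ has large
order. Unless this map is trivial, Weil's bound then produces two points
at which $f_n$ agrees (Proposition~\ref{prop:collision}).

\section{The product and power-sum obstructions}\label{sec:obstructions}
Put
\[
 V:=\{y\in\F_{q^2}:y^q=1-y\}.
\]
This fiber of the trace has $q$ elements and meets $\F_q$ only in $1/2$.
For $x\in\F_q\setminus\{1/4\}$, the two roots of $Y^2-Y+x$ are distinct
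and lie both in $\F_q$ or both in $V$. Hence
\begin{equation}\label{eq:split}
 2\sum_{x\in\F_q}f_n(x)^k
 =\sum_{y\in\F_q}\bigl(y^n+(1-y)^n\bigr)^k
  +\sum_{y\in V}\bigl(y^n+(1-y)^n\bigr)^k.
\end{equation}
The left side is zero if $n\in\mathcal N_q$ and
$1\leqslant k\leqslant q-2$.

For $y\ne0,1$, put $x=y(1-y)$ and $\rho=y/(1-y)$. Then
\begin{equation}\label{eq:rho}
 x=\frac{\rho}{(1+\rho)^2},\qquad
 f_n(x)=\frac{1+\rho^n}{(1+\rho)^n}.
\end{equation}
Let $\mu_d$ denote the group of $d$-th roots of unity in
$\overline{\F}_p$. The map $y\mapsto\rho$ sends $\F_q\setminus\{0,1\}$
bijectively to $\mu_{q-1}\setminus\{-1\}$, and $V$ bijectively to
$\mu_{q+1}\setminus\{-1\}$. As $\rho$ runs through these two sets in
turn, $x$ takes every value in $\F_q^\times$ exactly twice.
Finally, $f_n(0)=1$.

\begin{lemma}[Product condition]\label{lem:odd}
If $n\in\mathcal N_q$ is odd, then $3\mid n$ and $3^{n-3}=1$ in $\F_p$.
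\end{lemma}
\begin{proof}
With $\xi=-\rho$, equation~\eqref{eq:rho} reads
$f_n(x)=(1-\xi^n)/(1-\xi)^n$. Put $d_\pm=\gcd(n,q\pm1)$.
Since $f_n$ has exactly one zero, $(d_--1)+(d_+-1)=2$.
Both $d_-$ and $d_+$ are odd, so $\{d_-,d_+\}=\{1,3\}$.

Let $M=q\pm1$ and $d=d_\pm$. The product of $1-\xi$ over
$\mu_M\setminus\{1\}$ is $M$, and $\xi\mapsto\xi^n$ is a $d$-to-one map
from $\mu_M$ onto $\mu_{M/d}$. Therefore
\[
 \prod_{\xi\in\mu_M\setminus\mu_d}\frac{1-\xi^n}{(1-\xi)^n}
 =\frac{(M/d)^d}{(M/d)^n}=d^{\,n-d},
\]
because $M=\pm1$ in $\F_p$ and $n-d$ is even. The two choices of $M$
together give the square of the product of the nonzero values of $f_n$.
That product is $-1$, so $3^{n-3}=1$.
\end{proof}

\begin{lemma}\label{lem:even}
Let $n\in\mathcal N_q$ be even, and let $M$ be the one of $q-1,q+1$ that
is divisible by $4$. Then $\gcd(n,M)=\gcd(n,q-1)=2$.
\end{lemma}
\begin{proof}
By~\eqref{eq:rho}, the equation $\rho^n=-1$ has exactly two solutions in
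$\mu_{q-1}$ and $\mu_{q+1}$ together. It has none in the group whose
order is twice an odd number, since there every $n$-th power has odd
order. Thus it has two solutions in $\mu_M$, and $\gcd(n,M)=2$.

It remains to treat $M=q+1$. Then $n=2h$ with $\gcd(h,q+1)=1$, and we
must show that the odd number $d=\gcd(h,q-1)$ equals $1$.
Suppose $d>1$, and put $k=(q-1)/d$, which is even and less than $q-1$.
For $x\ne0$ we have $f_n(x)=x^h(\rho^h+\rho^{-h})$ and $x^{hk}=1$.
Adding the term $x=0$ and removing $\rho=-1$ from both groups gives
\[
 2\sum_{x\in\F_q}f_n(x)^k
 =2-2^{k+1}+\sum_{\rho\in\mu_{q-1}}(\rho^h+\rho^{-h})^k
           +\sum_{\rho\in\mu_{q+1}}(\rho^h+\rho^{-h})^k.
\]
Expand the last two sums in the powers $\rho^{jh}$, $|j|\leqslant k$.
Only $j=0,\pm k$ contribute to the first, and only $j=0$ to the second.
Their values are therefore $-\binom{k}{k/2}-2$ and $\binom{k}{k/2}$.
The right side equals $-2^{k+1}\ne0$, a contradiction.
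\end{proof}

\begin{lemma}[Inverse power sums]\label{lem:inverse}
If $0\leqslant u,v\leqslant q-1$ and $(u,v)\ne(0,0)$, then
\[
 \sum_{y\in V}y^{-u}(1-y)^{-v}=\binom{u+v}{u}\qquad\text{in }\F_p.
\]
Moreover, $\sum_{y\in V}y^j=0$ for $0\leqslant j\leqslant q-2$.
\end{lemma}
\begin{proof}
The logarithmic derivative of $Z^q+Z-1$, expanded at infinity, is
\[
 \sum_{y\in V}\frac1{Z-y}=\frac1{Z^q+Z-1}=Z^{-q}-Z^{1-2q}+\cdots.
\]
So for $0\leqslant j\leqslant2q-3$, the sum $\sum_{y\in V}y^j$ is $1$
if $j=q-1$ and $0$ otherwise. On $V$ we have $y(1-y)\in\F_q^\times$,
and the summand in the lemma equals $y^{q-1-u}(1-y)^{q-1-v}$.
This polynomial has degree at most $2q-3$. Its sum over $V$ is thus the
coefficient of $Y^u$ in $(1-Y)^{q-1-v}$. To finish, note that
$(1-Y)^{q-1-v}\equiv(1-Y)^{-1-v}\pmod{Y^q}$.
\end{proof}

\begin{lemma}\label{lem:digits}
If $n\in\mathcal N_p$ and $n\equiv2$ or $3\pmod{p-1}$, then
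$n\in\mathcal K_p$.
\end{lemma}
\begin{proof}
Since $p\geqslant5$, we have $p-1\nmid n$, so $\sum_{y\in\F_p}y^n=0$.
Write $n=a+bp$ with $0\leqslant a,b\leqslant p-1$, and put $u=p-1-a$ and
$v=p-1-b$. Then $(u,v)\ne(0,0)$, and on $V$
\[
 y^n=y^a(1-y)^b=y^{-u}(1-y)^{-v}.
\]
Both $\F_p$ and $V$ are stable under $y\mapsto1-y$.
Hence \eqref{eq:split} with $k=1$ and Lemma~\ref{lem:inverse} give
$p\mid\binom{u+v}{u}$. This forces $u+v\geqslant p$, that is,
$a+b\leqslant p-2$. As $a+b\equiv n\pmod{p-1}$, we get $a+b\in\{2,3\}$,
and so
\[
 n\in\{2,\ p+1,\ 2p,\ 3,\ p+2,\ 2p+1,\ 3p\}.
\]
If $n=p+1$, Lemma~\ref{lem:even} shows that $4\mid p-1$.
If $n=p+2$ or $2p+1$, Lemma~\ref{lem:odd} shows that $3\mid p-1$.
\end{proof}

\section{Planarity and even exponents}\label{sec:even}
\begin{proposition}[Planarity]\label{prop:planar}
If $n\in\mathcal N_q$ is even, then $X^n$ is planar over $\F_q$.
\end{proposition}
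\begin{proof}
Let $y,z,c\in\F_q$ satisfy $c\ne0$ and $(y+c)^n-y^n=(z+c)^n-z^n$.
The pairs $(y+c,z)$ and $(y,z+c)$ have the same sum $s=y+z+c$, and
\begin{equation}\label{eq:pairs}
 (y+c)^n+z^n=y^n+(z+c)^n.
\end{equation}
Suppose $s\ne0$. Whenever $\alpha+\beta=s$, we have
$\alpha^n+\beta^n=s^nf_n(\alpha\beta/s^2)$. The injectivity of $f_n$
thus gives $(y+c)z=y(z+c)$, and so $y=z$.

Suppose $s=0$. Since $n$ is even, \eqref{eq:pairs} becomes $2z^n=2y^n$.
By Lemma~\ref{lem:even}, $z=\pm y$. But $y+z=-c\ne0$, so again $y=z$.
\end{proof}

We use two classification theorems. Every planar function on $\F_p$ is
induced by a quadratic polynomial; this is due independently to
Gluck~\cite{Gluck}, Hiramine~\cite{Hiramine}, and R\'onyai and
Sz\H onyi~\cite{RS}. Thus $X^n$ is planar over $\F_p$ only if
$n\equiv2\pmod{p-1}$. Coulter~\cite{Coulter} proved that $X^n$ is planar
over $\F_{p^2}$ only if $n\equiv2$ or $2p\pmod{p^2-1}$.

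Planarity restricts $n$ only modulo $q-1$. Over $\F_p$,
Lemma~\ref{lem:digits} recovers $n$ modulo $q^2-1$. Over $\F_{p^2}$ this
takes four power sums.

\begin{proposition}\label{prop:square}
Let $q=p^2$. If $n\in\mathcal N_q$ and $n\equiv2\pmod{q-1}$, then
$n\in\{2,q+1,2q\}$.
\end{proposition}
\begin{proof}
Write $n\equiv2+(q-1)(1-h)\pmod{q^2-1}$, where $h$ is defined modulo
$q+1$. Multiplying $n$ by $q$ changes the sign of $h$ and leaves the
function $f_n$ unchanged. So we may assume $0\leqslant h\leqslant(q+1)/2$,
and we must prove $h\leqslant1$.

For $y\in V$, take $x$ and $\rho$ as in~\eqref{eq:rho}. Then
$y^{q-1}=\rho^{-1}$ and $y^2=x\rho$, whence
\[
 y^n+(1-y)^n=x(\rho^h+\rho^{-h}).
\]
Let $1\leqslant k<(q-1)/2$, and put $T_k(A):=\sum_{y\in V}x^k\rho^A$.
This is an even function of $A$ with period $q+1$.
The sum over $y\in\F_q$ in~\eqref{eq:split} vanishes, because its summand
equals $(y^2+(1-y)^2)^k$, of degree less than $q-1$. Therefore
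\begin{equation}\label{eq:Sk}
 S_k:=\sum_{i=0}^k\binom ki T_k\bigl((k-2i)h\bigr)=0.
\end{equation}
We claim that
\begin{equation}\label{eq:Tk}
 T_k(A)=(-1)^{A-k-1}\binom{A+k-1}{2k}
 \qquad(0\leqslant A\leqslant q-k).
\end{equation}
Indeed, $x^k\rho^A=y^{k+A}(1-y)^{k-A}$. If $A\leqslant k$, this is a
polynomial of degree $2k<q-1$, and both sides of~\eqref{eq:Tk} are zero.
If $A>k$, it equals $y^{-u}(1-y)^{-v}$ on $V$, with $u=q-k-A$ and
$v=A-k-1$. Lemma~\ref{lem:inverse} then gives
$T_k(A)=\binom{q-1-2k}{v}=(-1)^v\binom{2k+v}{v}$ in $\F_p$, as claimed.

For $k=1$ we obtain $S_1=\pm2\binom h2$. Hence
\[
 h=r+pc,\qquad r\in\{0,1\},\qquad 0\leqslant c\leqslant(p-1)/2.
\]
We exclude $c\geqslant1$ in three cases, evaluating binomial
coefficients by Lucas's theorem. Each value of $k$ used is less than
$(q-1)/2$, since $p\geqslant5$.

\emph{Case $c\geqslant2$.} Take $k=p+1$. The coefficient $\binom ki$ is
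$1$ for $i=0,1,p,p+1$ and $0$ otherwise. As
$ph\equiv pr-c\pmod{q+1}$, the residues of $h+ph$ and $h-ph$ are
\[
 A_1=p(c+r)+r-c,\qquad A_2=p(c-r)+r+c.
\]
Both are even and lie between $0$ and $p(p+1)/2\leqslant q-k$.
The base-$p$ digits of $A_1+p$ are $c+r$ and $p+r-c$, and those of
$A_2+p$ are $c-r+1$ and $c+r$. For either value of $r$, it follows that
\[
 \binom{A_1+p}{2p+2}=\binom{A_2+p}{2p+2}=\binom c2\binom{c+1}2
 \qquad\text{in }\F_p.
\]
Thus $S_{p+1}=-c^2(c^2-1)\ne0$.

\emph{Case $h=p$.} Take $k=p-1$. For even $j$ with
$0\leqslant j\leqslant p-1$, we have $jp\leqslant q-k$ and
\[
 T_k(jp)=-\binom{jp+(p-2)}{p+(p-2)}=-j.
\]
Since $\binom{p-1}{i}=(-1)^i$,
\[
 S_{p-1}=\pm4\sum_{i=1}^{(p-1)/2}(-1)^ii
        =\pm4\left\lceil\frac{p-1}4\right\rceil\ne0.
\]

\emph{Case $h=p+1$.} Take $k=p-2$. For odd $j$ with
$1\leqslant j\leqslant p-2$, we have $jh\leqslant q-k$ and
\[
 T_k(jh)=\pm\binom{jp+(j+p-3)}{p+(p-4)}.
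\]
If $j\geqslant3$, the last digit of the upper entry is $j-3<p-4$, so
$T_k(jh)=0$. If $j=1$, the binomial coefficient equals
$\binom{p-2}{2}=3$. Hence $S_{p-2}=\pm6\binom{p-2}{(p-3)/2}\ne0$.

Every case contradicts~\eqref{eq:Sk}. Therefore $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
The first assertion is Proposition~\ref{prop:planar}.
Since $f_{pn}=f_n^p$ over $\F_p$, the set $\mathcal N_q$ is stable under
multiplication by $p$ modulo $q^2-1$. Let $n\in\mathcal N_q$ be even.
If $q=p$, planarity gives $n\equiv2\pmod{p-1}$, and
Lemma~\ref{lem:digits} applies. If $q=p^2$, Coulter's theorem shows that
$n$ or $pn$ is congruent to $2$ modulo $q-1$, and
Proposition~\ref{prop:square} applies.

Conversely,
\[
 f_2=1-2X,\qquad f_{q+1}=\tfrac12\bigl(1+(1-4X)^{(q+1)/2}\bigr)
\]
in $\F_p[X]$, and $\gcd((q+1)/2,q-1)=1$ when $q\equiv1\pmod4$.
\end{proof}

\section{Character sums and odd exponents}\label{sec:odd}
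We use Weil's bound~\cite{Weil} in the following form. Let $\chi$ be a
complex character of $\F_p^\times$ of order $t$. Let $g$ be a rational
function on $\mathbb P^1$, defined over $\F_p$, that is not a $t$-th
power over $\overline{\F}_p$. If a finite set
$Z\subset\mathbb P^1(\overline{\F}_p)$ contains all zeros and poles of
$g$, then
\begin{equation}\label{eq:weil}
 \Bigl|\sum_{P\in\mathbb P^1(\F_p)\setminus Z}\chi(g(P))\Bigr|
 \leqslant(|Z|-2)\sqrt p.
\end{equation}

\begin{proposition}[Collisions from a conic]\label{prop:collision}
Let $n\geqslant1$ and $t=(p-1)/\gcd(n-3,p-1)$. If $t>1$ and
$p\geqslant36t^6$, then $f_n$ does not permute $\F_p$.
\end{proposition}
\begin{proof}
The map $\lambda(y):=y^{n-3}$ is a homomorphism from $\F_p^\times$ onto
$\mu_t$. If $y,z\in\F_p^\times$ satisfy $y+z=1$ and
$\lambda(y)=\lambda(z)$, then
\begin{equation}\label{eq:branch}
 f_n(yz)=\lambda(y)(y^3+z^3)=\lambda(y)(1-3yz).
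\end{equation}
Choose $\varepsilon\in\mu_t\setminus\{1,4,1/4\}$. This is clearly
possible for $t\geqslant4$. For $t=2,3$ we have $0<4^t-1<p$, so
$4\notin\mu_t$ and any $\varepsilon\ne1$ will do.

Consider the smooth projective conic
\[
 C:\quad W^2+3A^2=\varepsilon(W^2+3B^2),
\]
which is isomorphic to $\mathbb P^1$ over $\F_p$, and the linear forms
\[
 L_0=W+A,\quad L_1=W-A,\quad L_2=W+B,\quad L_3=W-B.
\]
On $L_0=0$ or $L_1=0$, the equation of $C$ becomes
$3\varepsilon B^2=(4-\varepsilon)W^2$. On $L_2=0$ or $L_3=0$, it becomes
$3A^2=(4\varepsilon-1)W^2$. So each of the four lines meets $C$
transversally in two geometric points. Two of the lines can meet only at
a point with $W=A=0$, or $W=B=0$, or $A^2=B^2=W^2$. No such point lies on
$C$, because $\varepsilon\ne0,1$. Hence the lines cut out a set $Z$ of
eight distinct points of $C$.

Put $g_i=L_i/L_0$ for $i=1,2,3$. Let $N$ be the number of
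$P\in C(\F_p)\setminus Z$ such that
\begin{equation}\label{eq:conditions}
 \lambda(g_1(P))=1,\qquad
 \lambda(g_2(P))=\lambda(g_3(P))=\varepsilon.
\end{equation}
Fix an embedding $\iota:\mu_t\to\mathbb C^\times$, and put
$\chi=\iota\circ\lambda$. By orthogonality,
\[
 t^3N=\sum_{0\leqslant e_1,e_2,e_3<t}\iota(\varepsilon)^{-e_2-e_3}
 \sum_{P\in C(\F_p)\setminus Z}
 \chi\bigl((g_1^{e_1}g_2^{e_2}g_3^{e_3})(P)\bigr).
\]
The term $e_1=e_2=e_3=0$ is at least $p-7$. If some $e_i\ne0$, then
$g_1^{e_1}g_2^{e_2}g_3^{e_3}$ has a zero of order exactly $e_i$ on
$L_i=0$, and so is not a $t$-th power. In that case \eqref{eq:weil}
bounds the inner sum by $6\sqrt p$. Since $\sqrt p\geqslant6t^3$,
\[
 t^3N\geqslant p-7-6(t^3-1)\sqrt p\geqslant6\sqrt p-7
 \geqslant36t^3-7>2t^3.
\]
At most two points of $C$ have $W=0$. Thus some point $P$ counted by $N$
has coordinates with $W=1/2$.

For these coordinates put $y_i=L_i(P)\in\F_p^\times$. Then
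$y_0+y_1=y_2+y_3=1$, and
\[
 1-3y_0y_1=W^2+3A^2=\varepsilon(W^2+3B^2)=\varepsilon(1-3y_2y_3).
\]
By~\eqref{eq:conditions}, $\lambda(y_1)=\lambda(y_0)$ and
$\lambda(y_2)=\lambda(y_3)=\varepsilon\lambda(y_0)$.
Equation~\eqref{eq:branch} now gives $f_n(y_0y_1)=f_n(y_2y_3)$.
If the two arguments were equal, we would have $y_2\in\{y_0,y_1\}$, and
hence $\varepsilon=1$. So $f_n$ is not injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Let $n\in\mathcal N_p\setminus\mathcal K_p$. By Theorem~\ref{thm:even},
$n$ is odd. The kernel of $y\mapsto y^{n-3}$ has index $t$ in
$\F_p^\times$. It contains $-1$, and by Lemma~\ref{lem:odd} it contains
$3$. Hence $t\mid i_p$. Lemma~\ref{lem:digits} gives $t>1$, and then
Proposition~\ref{prop:collision} gives $36t^6>p$.

No such $t$ exists if $i_p=1$ or $36i_p^6\leqslant p$. In these cases
$\mathcal N_p\subseteq\mathcal K_p$, and the opposite inclusion is proved
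in~\cite{HMSY}. Finally, $\ord_p(3)\geqslant2p^{5/6}$ implies
$i_p<p^{1/6}/2$, and so $36i_p^6<p$.
\end{proof}

\section{Primes modulo which \texorpdfstring{$3$}{3} has large order}
\begin{proof}[Proof of Corollary~\ref{cor:density}]
(1) If $3$ or $-3$ is a primitive root, then $i_p=1$. In general the
group $\langle-1,3\rangle$ has even order greater than $2$, because
$p\geqslant5$. So $i_p=1$ also when $(p-1)/2$ is prime.

(2) Under the stated hypothesis, Erd\H os and Murty~\cite{EM} proved
that, for any function $\psi$ tending to infinity, the primes with
$\ord_p(3)\geqslant p/\psi(p)$ have density one. Take $\psi=\log$ and
apply Theorem~\ref{thm:prime}.

(3) Let $\ell(p)$ be the largest prime factor of $p-1$. The
Poisson--Dirichlet law~\cite[Theorem~1.1]{PD} asserts in particular that
$\log\ell(p)/\log(p-1)$, for $p$ uniform among the odd primes up to $T$,
converges in distribution to the largest part of the Poisson--Dirichlet
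distribution with parameter one. Thus, for fixed $5/6<\alpha<1$, the
primes with $\ell(p)>(p-1)^\alpha$ have density $\log(1/\alpha)$.

Consider such a prime $p\leqslant T$. If $\ell(p)\nmid\ord_p(3)$, then
$\ord_p(3)\leqslant T^{1/6}$, so $p$ divides
$\prod_{j\leqslant T^{1/6}}(3^j-1)$. This product has $O(T^{1/3})$ prime
factors. For every other such $p$ we have $i_p<(p-1)^{1-\alpha}$, and
hence $36i_p^6\leqslant p$ once $p$ is large.
By Theorem~\ref{thm:prime}, the lower density of $\mathcal S$ is at least
$\log(1/\alpha)$. Let $\alpha$ decrease to $5/6$.
\end{proof}

\end{document}
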